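\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\opt}{opt}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\def\epsilon{\varepsilon}

\title{Nearly optimal flexible list coloring of $k$-choosable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the \emph{flexible list coloring} problem, the vertices of a graph request colors from their lists, and the goal is a proper list coloring that grants an $\epsilon$ proportion of the requests. Dvo\v{r}\'ak, Norin, and Postle [Journal of Graph Theory, 2019] asked which choosability bounds remain valid in this setting. The published bounds that apply to an arbitrary $k$-choosable graph pass through its degeneracy, so both the list size and $1/\epsilon$ are exponential in $k$.

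We prove that for every $m \geq 2k-1$, every $k$-choosable graph is weighted $\epsilon$-flexibly $m$-choosable with $1/\epsilon = O(m + k^2 \log k/m)$, and that for every such $m$ this bound is best possible up to a factor of $O(\log\log k)$. It follows that every $k$-choosable graph has fractional list packing number $O(k\sqrt{\log k})$, and that the exponent $\frac12$ of the logarithm is optimal. For unweighted requests, lists of size $2k-1$ already give the optimal order $1/\epsilon = O(k)$. Our proof uses choosability as a black box: we give random lists to some of the vertices, and these lists force the coloring of the other vertices to be easy to extend.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: Flexible list coloring}
All graphs in this paper are finite and simple, all colorings are proper, and logarithms are natural unless a base is shown. We write $[n] = \{1,\dots,n\}$. An \emph{$m$-assignment} $L$ on a graph $G$ gives each vertex $v$ a list $L(v)$ of $m$ colors, and an \emph{$L$-coloring} is a coloring $\phi$ with $\phi(v) \in L(v)$ for all $v$. The graph $G$ is \emph{$k$-choosable} if it has an $L$-coloring for every $k$-assignment $L$.

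A \emph{weighted request} $w$ gives a weight $w(v,c) \geq 0$ to each pair with $v \in V(G)$ and $c \in L(v)$. Following Dvo\v{r}\'ak, Norin, and Postle \cite{DNP}, we call $G$ \emph{weighted $\epsilon$-flexibly $m$-choosable} if every $m$-assignment $L$ and weighted request $w$ admit an $L$-coloring $\phi$ with
\begin{equation}
\label{eqn:flex}
\sum_{v \in V(G)} w(v,\phi(v)) \geq \epsilon \sum_{v \in V(G)} \sum_{c \in L(v)} w(v,c).
\end{equation}
A request is \emph{unweighted} if each vertex puts weight $1$ on at most one color and weight $0$ on the others. If (\ref{eqn:flex}) is required only for unweighted requests, then $G$ is \emph{$\epsilon$-flexibly $m$-choosable}.

Most work on flexibility begins with a class of graphs known to be $k$-choosable and asks whether the class is also flexible. For instance, Bradshaw, Masa\v{r}\'ik, and Stacho \cite{BMS} obtained a flexible form of Brooks' theorem. Bi and Bradshaw showed that graphs of maximum average degree less than $3$ are weighted $2^{-30}$-flexibly $3$-choosable \cite{BB}, and they proved a similar result for maximum average degree less than $\frac{11}{3}$ and lists of size $4$ \cite{BB4}. Every $d$-degenerate graph is flexibly $(d+2)$-choosable \cite{DNP}, and the value of $\epsilon$ in this result was improved in \cite{KMMP} and \cite{Adak}. Adak et al.\ \cite{Adak} also showed that these graphs are $\frac{1}{d+1}$-flexibly $2d$-choosable.

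Each of these proofs relies on the structure that makes the class choosable. The general question behind them, a quantitative form of \cite[Question 1.1]{BB}, is how much flexibility follows from choosability alone.

\begin{question}
\label{q:main}
What is the largest value $\epsilon = \epsilon(k,m) \geq 0$ for which every $k$-choosable graph is weighted $\epsilon$-flexibly $m$-choosable?
\end{question}

A single vertex with equal weights on its colors shows that $\epsilon(k,m) \leq \frac1m$. For unweighted requests, a copy of $K_k$ whose vertices all request the same color shows that no proportion above $\frac1k$ is possible.

\subsection{Background: Fractional list packing}
By linear programming duality \cite{DNP}, $G$ is weighted $\epsilon$-flexibly $m$-choosable if and only if every $m$-assignment $L$ has a random $L$-coloring $\phi$ with $\Pr(\phi(v) = c) \geq \epsilon$ for all $v$ and $c \in L(v)$. In the extreme case $\epsilon = \frac1m$, the color of every vertex is uniformly distributed on its list. The least $m$ for which $G$ is weighted $\frac1m$-flexibly $m$-choosable is the \emph{fractional list packing number} $\chi^\bullet_\ell(G)$ of Cambie, Cames van Batenburg, Davies, and Kang \cite{CCDK2}. It is at most the \emph{list packing number} $\chi^\star_\ell(G)$, which is the least $m$ such that every $m$-assignment $L$ has $m$ $L$-colorings, no two of which agree at any vertex.

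The same authors conjectured that $k$-choosable graphs satisfy $\chi^\star_\ell(G) = O(k)$ \cite{CCDK}, and they separately proposed the fractional form $\chi^\bullet_\ell(G) = O(k)$ \cite{CCDK2}. A recent account of the subject appears in \cite{CCZ}. To our knowledge, the published upper bounds that depend only on $k$ come from the inequality $\chi^\star_\ell(G) \leq 2d$ for $d$-degenerate graphs \cite{CCDK}, together with the following theorem of Alon.

\begin{theorem}[\cite{Alon}]
\label{thm:alon}
There is an absolute constant $a \geq 1$ such that every $k$-choosable graph is $a^k$-degenerate.
\end{theorem}

Complete bipartite graphs show that the degeneracy can be exponential in $k$, so this approach gives only exponential bounds for Question \ref{q:main}.

\subsection{Our results}
Our main theorem gives a nearly linear bound on $1/\epsilon$ as soon as the lists have size $2k-1$.

\begin{theorem}
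\label{thm:main}
There is an absolute constant $C$ such that the following hold for every $k \geq 2$ and every $k$-choosable graph $G$.
\begin{enumerate}
\item For every $m \geq 2k-1$, $G$ is weighted $\epsilon$-flexibly $m$-choosable, where
\[\frac{1}{\epsilon} = C\left(m + \frac{k^2 \log k}{m}\right).\]
\item $G$ is $\frac{1}{Ck}$-flexibly $(2k-1)$-choosable.
\end{enumerate}
\end{theorem}

The second part is best possible up to the value of $C$, as $K_k$ shows. The bound in the first part has order $k \log k$ when $m = 2k-1$, and it improves as the lists grow, until $m$ has order $k\sqrt{\log k}$. At that point, we obtain exactly uniform distributions.

\begin{theorem}
\label{thm:packing}
There is an absolute constant $C$ such that every $k$-choosable graph $G$ with $k \geq 2$ satisfies $\chi^\bullet_\ell(G) \leq Ck\sqrt{\log k}$. Moreover, $\epsilon(k,m) = \frac1m$ for all $m \geq Ck\sqrt{\log k}$.
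\end{theorem}

Our last theorem shows that the term $k^2 \log k/m$ is nearly optimal for every list size.

\begin{theorem}
\label{thm:sharp}
There is an absolute constant $C$ such that for all $m \geq k \geq 3$,
\[\epsilon(k,m) \leq C\left(m + \frac{k^2 \log k}{m \log\log k}\right)^{-1}.\]
\end{theorem}

Thus Question \ref{q:main} is answered up to a factor of $O(\log\log k)$ for all $m \geq 2k-1$. Taking $m$ to be a small multiple of $k\sqrt{\log k/\log\log k}$ in Theorem \ref{thm:sharp}, and using Lemma \ref{lem:uniform} below, we also find that
\[\max\{\chi^\bullet_\ell(G) : G \text{ is $k$-choosable}\} = k(\log k)^{1/2+o(1)}.\]
Hence the linear bounds conjectured in \cite{CCDK,CCDK2} do not hold, and Theorem \ref{thm:packing} is essentially the correct form of the fractional conjecture.

Section \ref{sec:framework} develops our framework for using choosability as a black box. In Section \ref{sec:tools}, we apply it to two special kinds of requests. In Section \ref{sec:proof}, we split an arbitrary request into requests of these kinds and prove Theorems \ref{thm:main} and \ref{thm:packing}. Section \ref{sec:sharp} contains the construction for Theorem \ref{thm:sharp}.

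\section{A framework for extending partial colorings}
\label{sec:framework}

We use three standard estimates throughout the paper. If $X$ is a sum of independent indicator variables, then
\begin{align}
\Pr(X \geq y) &\leq (e\mu/y)^y && \text{if } \E X \leq \mu \text{ and } y \geq 1 \text{ is an integer}, \label{eqn:tail1}\\
\Pr(X \geq 2\mu + y) &\leq e^{-y} && \text{if } \E X \leq \mu \text{ and } y \geq 0, \label{eqn:tail2}\\
\Pr(X \leq \mu/2) &\leq e^{-\mu/8} && \text{if } \E X \geq \mu. \label{eqn:tail3}
\end{align}

In Sections \ref{sec:framework}--\ref{sec:proof}, $G$ is a $k$-choosable graph on $n$ vertices, and $k \geq 2$. Given an ordering $v_1,\dots,v_n$ of $V(G)$, we write $S_t = \{v_1,\dots,v_t\}$. For a partial coloring $\psi$ and a vertex set $S$, we write $\psi(S)$ for the set of colors that $\psi$ uses on $S$.

Our plan is to grant requests with a random partial coloring that leaves every vertex at least $k$ available colors, and then to finish by choosability. To bound the number of vertices that lose too many colors, we combine random lists with a union bound over the colorings of a small set, in the manner of Alon's proof of Theorem \ref{thm:alon}. The first lemma is a simple case of this argument. It is a sparse version of the classical fact that $K_{k,k^k}$ is not $k$-choosable \cite{ERT}.

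\begin{lemma}
\label{lem:many}
For every $S \subseteq V(G)$, at most $k^{3k}|S|$ vertices have $k$ or more neighbors in $S$.
\end{lemma}
\begin{proof}
Let $U$ be the set of such vertices outside $S$. By averaging, we can label the vertices of $S$ with elements of $[k]$ so that the set $U'$ of vertices in $U$ with neighbors of all $k$ labels has size at least $k^{-k}|U|$. Give each vertex with label $i$ the list $\{i\} \times [k]$. Give each $u \in U'$ the list $\{(1,x_1),\dots,(k,x_k)\}$, where $(x_1,\dots,x_k) \in [k]^k$ is uniformly random and independent for different $u$.

For a fixed coloring of $S$, each $u \in U'$ sees its entire list on its neighbors with probability at least $k^{-k}$. Since one of the at most $k^{|S|}$ colorings of $S$ always extends to $U'$, we have $k^{|S|}\exp(-k^{-2k}|U|) \geq 1$. Hence $|S| + |U| \leq (1 + k^{2k}\log k)|S| \leq k^{3k}|S|$.
\end{proof}

The factor $k^{3k}$ is too large to be offset by an exponentially small failure probability. The next lemma, which is the key to our framework, counts each vertex according to how close it is to being blocked, and it loses only a factor of $6k$. It treats all of the sets $S_t$ at once, which will allow us to handle arbitrary weights.

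\begin{lemma}
\label{lem:probe}
Fix an ordering of $V(G)$. Let each vertex $v$ in a set $V_0 \subseteq V(G)$ have a set $R(v)$ of at least $k$ colors and a nonnegative value. Let every vertex $u \in V(G)$ have a finite set $T(u)$ of colors. For a partial coloring $\psi$, define
\[\beta_t(u) = |T(u) \cap \psi(N(u) \cap S_t)|, \qquad \pi_t(u) = \binom{\beta_t(u)}{k} \Big/ \binom{|T(u)|}{k},\]
where $\pi_t(u) = 0$ if $|T(u)| < k$. Then there is a coloring $\psi$ of a subset of $V_0$ from the lists $R(v)$ such that the following hold:
\begin{enumerate}
\item The colored vertices carry at least half of the total value of $V_0$;
\item $\sum_{u \in V(G)} \pi_t(u) \leq 6kt$ for every $t \in [n]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that each $R(v)$ has size $k$. Declare each vertex a \emph{probe} independently with probability $\frac14$. Give each probe $u$ with $|T(u)| \geq k$ an independent, uniformly random $k$-subset of $T(u)$ as its list. Give each non-probe $v \in V_0$ the list $R(v)$, and give every other vertex $k$ new colors. For every outcome, $G$ has a coloring $\phi$ from these lists. We let $\psi$ be the restriction of $\phi$ to the non-probes of $V_0$. By Markov's inequality, the first conclusion holds with probability at least $\frac12$.

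Fix $t$, and condition on the random choices at the vertices of $S_t$. There are at most $k^t$ colorings of $S_t$ from its lists, and each of them determines the values $\pi_t(u)$. Consider one of them. Each $u \notin S_t$ is a probe whose list lies in $\psi(N(u) \cap S_t)$ with probability $\frac14\pi_t(u)$, and these events are independent. If any of them occurs, then the coloring of $S_t$ does not extend to $G$. Therefore, a coloring of $S_t$ for which
\[\sum_{u \notin S_t} \pi_t(u) \geq 4t(\log k + 2)\]
extends with probability at most $k^{-t}e^{-2t}$. The probability that some such coloring extends for some $t$ is at most $\sum_{t \geq 1} e^{-2t} < \frac12$.

Hence some outcome satisfies the first conclusion and also satisfies $\sum_u \pi_t(u) \leq t + 4t(\log k + 2) \leq 6kt$ for every $t$.
\end{proof}

Given a weighted request $w$, we write $W(v) = \sum_{c \in L(v)} w(v,c)$ and $W = \sum_v W(v)$. The \emph{weight} $w(\sigma)$ of a partial $L$-coloring $\sigma$ is the sum of $w(v,\sigma(v))$ over the colored vertices. Given an ordering and a partial $L$-coloring $\sigma$, we call a vertex $u$ \emph{$t$-bad} if
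\[|L(u) \setminus \sigma(N(u) \cap S_t)| < k.\]
The following lemma shows that bad vertices are cheap to repair when they are rare. The constant $a$ is that of Theorem \ref{thm:alon}.

\begin{lemma}
\label{lem:repair}
Let $L$ be a list assignment with lists of size at least $k$, let $w$ be a weighted request, and order $V(G)$ so that $W(v_1) \geq \dots \geq W(v_n)$. Let $\sigma$ be a random partial $L$-coloring such that for every $t$, each vertex is $t$-bad with probability at most $\delta$, and the expected number of $t$-bad vertices is at most $\delta t$. Then $G$ has an $L$-coloring of weight at least $\E\, w(\sigma) - 2a^k\delta W$.
\end{lemma}
\begin{proof}
Let $B$ be the set of vertices $v_t$ that have a $t$-bad neighbor, and erase the colors on $B$. If $v_t$ is the last neighbor of a vertex $u$ that is still colored, then $u$ is not $t$-bad. Thus every vertex now has at least $k$ available colors, and the partial coloring extends to $G$ by choosability. The weight lost is at most $\sum_{v \in B} W(v)$.

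By Theorem \ref{thm:alon}, we can fix an orientation of $G$ with all outdegrees at most $a^k$. Each vertex of $B \cap S_t$ has a $t$-bad neighbor, so it is an outneighbor of a $t$-bad vertex or has a $t$-bad outneighbor. Hence $\E|B \cap S_t| \leq 2a^k\delta t$. Writing $W(v_{n+1}) = 0$ and summing by parts, we obtain
\[\E \sum_{v \in B} W(v) = \sum_{t=1}^n \bigl(W(v_t) - W(v_{t+1})\bigr)\, \E|B \cap S_t| \leq 2a^k\delta W. \qedhere\]
\end{proof}

\section{Tools for satisfying requests}
\label{sec:tools}

We fix an absolute constant $0 < \theta < \frac{1}{4e}$ such that for every $k \geq 2$, the value $\delta = 7k^2(4e\theta)^k$ satisfies
\begin{equation}
\label{eqn:theta}
2a^k\delta \leq \frac{\theta}{24k}.
\end{equation}
Such a constant exists: since $k^3 \leq 3^k$, it suffices that $336(12ea\theta)^2 \leq \theta$.

We also fix an $m$-assignment $L$ with $m \geq 2k-1$ and a weighted request $w$. We write $\opt$ for the maximum weight of an $L$-coloring. We rank the colors in each list $L(v)$ by weight, and we write $w_1(v) \geq \dots \geq w_m(v)$ for their weights.

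Our first tool handles requests in which each vertex is equally content with any of $r$ colors.

\begin{lemma}
\label{lem:one-scale}
For every $r \in [k]$, we have $r\sum_v w_r(v) \leq \frac{24k}{\theta}\opt$.
\end{lemma}
\begin{proof}
Deleting colors and lowering weights cannot increase $\opt$. We may therefore assume that each list has size $2k-1$, that the top $r$ colors of each vertex $v$ have weight $w_r(v)$, and that all other weights are $0$. Then $W = r\sum_v w_r(v)$. Order $V(G)$ as in Lemma \ref{lem:repair}, and let $h = \lceil k/r \rceil \leq 2k/r$.

We replace each color $c$ with $h$ copies $(c,1),\dots,(c,h)$. Let $R(v)$ consist of the copies of the top $r$ colors of $v$, let $v$ have value $w_r(v)$, and let $T(u) = L(u) \times [h]$. Let $\psi$ be the partial coloring given by Lemma \ref{lem:probe} with $V_0 = V(G)$.

Now each color independently \emph{selects} at most one of its copies, choosing each copy with probability $\theta/h$. We set $\sigma(v) = c$ whenever $\psi(v)$ is the selected copy of $c$. Since $\psi$ is proper and each color selects at most one copy, $\sigma$ is proper. Its expected weight is at least
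\[\frac{\theta}{h} \cdot \frac12 \sum_v w_r(v) \geq \frac{\theta W}{4k}.\]

If $u$ is $t$-bad, then at least $k$ of the $\beta_t(u)$ copies in $T(u) \cap \psi(N(u) \cap S_t)$ are selected. Any $k$ given copies are all selected with probability at most $(\theta/h)^k$. Hence
\[\Pr(u \text{ is $t$-bad}) \leq \binom{\beta_t(u)}{k}\left(\frac{\theta}{h}\right)^k = \pi_t(u)\binom{(2k-1)h}{k}\left(\frac{\theta}{h}\right)^k \leq (2e\theta)^k\pi_t(u).\]
This is at most $\delta$, and its sum over $u$ is at most $6kt(2e\theta)^k \leq \delta t$. By Lemma \ref{lem:repair} and (\ref{eqn:theta}), $\opt \geq \frac{\theta W}{4k} - \frac{\theta W}{24k} \geq \frac{\theta W}{24k}$.
\end{proof}

Applying Lemma \ref{lem:one-scale} with $r = 1,2,4,\dots$ costs a factor of order $\log k$. Our second tool shows that with longer lists, many of these values of $r$ can be treated at once. We split the colors into classes and apply Lemma \ref{lem:probe} to each class. That lemma gives no control over a vertex which sees fewer than $k$ copies from each class. However, such a vertex is so unlikely to lose most of a long list that Lemma \ref{lem:many} suffices for it.

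\begin{lemma}
\label{lem:many-scales}
If $s$ is an integer with $1 \leq s \leq k^{1-6k/m}$, then $\sum_v \sum_{r=1}^s w_r(v) \leq \frac{24k}{\theta}\opt$.
\end{lemma}
\begin{proof}
We may assume that $w_r(v) = 0$ for $r > s$, so that the left side equals $W$. Order $V(G)$ as in Lemma \ref{lem:repair}.

Given a partition of the colors into classes $A_1,\dots,A_s$, call a pair $(v,c)$ \emph{isolated} if $c$ is one of the top $s$ colors of $v$ and no other of these $s$ colors is in the class of $c$. If each color chooses its class uniformly at random, then a top color of $v$ forms an isolated pair with probability $(1-\frac1s)^{s-1} \geq \frac13$. We can therefore fix a partition in which the isolated pairs have total weight at least $W/3$.

For each $i \in [s]$, we apply Lemma \ref{lem:probe} as follows. The set $V_0$ consists of the vertices $v$ that lie in an isolated pair $(v,c)$ with $c \in A_i$. Such a vertex has $R(v) = \{c\} \times [k]$ and value $w(v,c)$. Each vertex $u$ has the set $T^i(u) = (L(u) \cap A_i) \times [k]$. We obtain a partial coloring $\psi^i$, with associated quantities $\beta^i_t(u)$ and $\pi^i_t(u)$.

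Each color $c$ independently selects at most one of its copies $(c,1),\dots,(c,k)$, choosing each with probability $\theta/k$. A color $c \in A_i$ is \emph{offered} to $v$ if $\psi^i(v)$ is the selected copy of $c$. We set $\sigma(v) = c$ if $c$ is the only color offered to $v$. As before, $\sigma$ is proper. The classes make offers to $v$ independently, each with probability at most $\theta/k$. Since $s \leq k$, we have
\[\E\, w(\sigma) \geq \frac{\theta}{k}\,(1-\theta) \cdot \frac12 \cdot \frac{W}{3} \geq \frac{\theta W}{12k}.\]

Next, fix $u$ and $t$, and let $\rho = \max_i \pi^i_t(u)^{1/k} \leq 1$. If $\beta^i_t(u) \geq k$, then $\pi^i_t(u) \geq \bigl((\beta^i_t(u) - k)/|T^i(u)|\bigr)^k$. Thus in every case,
\[\beta^i_t(u) \leq k + \rho|T^i(u)|.\]
Let $X$ count the colors of $L(u)$ that select a copy in $\bigcup_i \psi^i(N(u) \cap S_t)$. Then $X$ is a sum of independent indicators. As $\sum_i |T^i(u)| = mk$,
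\[\E X = \frac{\theta}{k}\sum_{i=1}^s \beta^i_t(u) \leq \theta(s + \rho m) \leq 2\theta m \max\{s/m,\rho\}.\]
If $u$ is $t$-bad, then $X \geq y$, where $y = m-k+1 \geq \max\{k, m/2\}$. By (\ref{eqn:tail1}),
\[\Pr(u \text{ is $t$-bad}) \leq \bigl(4e\theta\max\{s/m,\rho\}\bigr)^y.\]
In particular, this probability is at most $(4e\theta)^k \leq \delta$. The hypothesis on $s$ gives $(s/m)^y \leq (s/k)^{m/2} \leq k^{-3k}$, and $\rho^y \leq \rho^k \leq \sum_i \pi^i_t(u)$. Therefore,
\[\Pr(u \text{ is $t$-bad}) \leq (4e\theta)^k\Bigl(k^{-3k} + \sum_{i=1}^s \pi^i_t(u)\Bigr).\]

A $t$-bad vertex has at least $y \geq k$ neighbors in $S_t$, so by Lemma \ref{lem:many}, at most $k^{3k}t$ vertices can be $t$-bad with positive probability. Summing over them, we see that the expected number of $t$-bad vertices is at most $(4e\theta)^k(t + 6kst) \leq \delta t$. By Lemma \ref{lem:repair} and (\ref{eqn:theta}), $\opt \geq \frac{\theta W}{12k} - \frac{\theta W}{24k} = \frac{\theta W}{24k}$.
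\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:packing}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The second part is Lemma \ref{lem:one-scale} with $r = 1$. For the first part, we keep the notation of Section \ref{sec:tools}, and we let $s = \max\{1, \lfloor k^{1-6k/m} \rfloor\}$. We split the total weight $W$ according to rank.

The colors of rank at most $s$ have total weight at most $\frac{24k}{\theta}\opt$. This follows from Lemma \ref{lem:one-scale} if $s = 1$ and from Lemma \ref{lem:many-scales} otherwise.

The ranks in $(s,k]$ are covered by the intervals $(r,2r]$ with $r \in \{s,2s,4s,\dots\}$ and $r < k$. There are at most $1 + \log_2(k/s) \leq 2 + \frac{6k}{m}\log_2 k$ of these intervals. By Lemma \ref{lem:one-scale}, each carries weight at most $r\sum_v w_r(v) \leq \frac{24k}{\theta}\opt$.

Finally, $G$ can be colored from the top $k$ colors of each list, so $\sum_v w_k(v) \leq \opt$. Hence the colors of rank greater than $k$ have total weight at most $m \cdot \opt$. Altogether,
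\[W \leq \left(m + \frac{24k}{\theta}\Bigl(3 + \frac{6k\log_2 k}{m}\Bigr)\right)\opt.\]
Since $k \leq m$, the theorem follows.
\end{proof}

To obtain exactly uniform distributions, we show that a constant factor lost in $\epsilon$ can be traded for a constant factor in the list size.

\begin{lemma}
\label{lem:uniform}
If a graph is weighted $\epsilon$-flexibly $m$-choosable, then it is weighted $\frac1q$-flexibly $q$-choosable for every integer $q \geq \max\{m, 1/\epsilon\}$.
\end{lemma}
\begin{proof}
Let $L$ be a $q$-assignment, and let $w$ be a weighted request of total weight $W$. Let $L'(v)$ consist of the top $m$ colors of $L(v)$, and define $w'(v,c) = w(v,c) - w_m(v) \geq 0$ for $c \in L'(v)$. If $W'$ is the total weight of $w'$, then $W \leq W' + q\sum_v w_m(v)$. Some $L'$-coloring $\phi$ satisfies $w'(\phi) \geq \epsilon W' \geq W'/q$, and then $w(\phi) = w'(\phi) + \sum_v w_m(v) \geq W/q$.
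\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:packing}]
Theorem \ref{thm:main} with $m = \lceil 3k\sqrt{\log k}\,\rceil \geq 2k-1$ gives $1/\epsilon = O(k\sqrt{\log k})$. Now apply Lemma \ref{lem:uniform}.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}
\label{sec:sharp}

The proof of Theorem \ref{thm:main} pays separately for vertices that request very different numbers of colors. In this section, we construct a graph for which this cost cannot be avoided. The notation is independent of the previous sections.

We first sketch the idea. The graph has $J$ levels, each arranged in rows and columns, and vertices in later levels request more colors. A color can be used along a row, in which case it serves essentially one level. It can also be used along a column, in which case it serves all levels. We add many vertices, called guards, which prevent too many colors from being used along columns. The graph remains $k$-choosable because all lists in a $k$-assignment have the same size. By an expansion argument, this leaves only a few vertices and colors for which the columns are needed.

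Since $\epsilon(k,m) \leq \frac1m$, we may assume that $k$ is larger than any fixed constant. Let
\[\ell = \lceil \log k \rceil, \qquad p = \ell^{20}, \qquad J = \left\lfloor \frac{k\log k}{60\, m\log p} \right\rfloor.\]
If $Jk < m$, then $(J+1)k \leq 2m$, and the bound $\epsilon(k,m) \leq \frac1m$ proves the theorem. We therefore assume that $Jk \geq m$, and it suffices to prove that
\begin{equation}
\label{eqn:goal}
\epsilon(k,m) \leq \frac{100}{Jk}.
\end{equation}
We have $1 \leq J \leq \ell$, $k \leq m \leq \ell k$, and $p^{Jm} \leq k^{k/60}$. In particular, $p^J \leq k^{1/60}$. We also set
\[b = 20\ell, \qquad t = \left\lfloor \frac{k}{24b} \right\rfloor, \qquad s = \left\lfloor \frac{t}{\ell^6} \right\rfloor, \qquad D = 10\ell^2, \qquad \eta = \ell^{-4}.\]

\subsection{The construction}
Let $\Gamma$ be a power of the group $\mathbb Z_2$ with $4p^{2J} \leq |\Gamma| < 8p^{2J}$. We call its elements \emph{types}. Given elements $g_{j,z} \in \Gamma$ for $j \in [J]$ and $z \in [p]$, and given $0 \leq i < j \leq J$, we write
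\[\Sigma_{ij} = \{g_{i+1,z_{i+1}} + \dots + g_{j,z_j} : z_{i+1},\dots,z_j \in [p]\}.\]
For $f:\Gamma \rightarrow \mathbb R$, let $P_{ij}f(x)$ be the average of $f$ on $x + \Sigma_{ij}$, and let $\bar f$ be the average of $f$ on $\Gamma$. The next lemma uses the standard expansion of random Cayley graphs \cite{AR}.

\begin{lemma}
\label{lem:cayley}
The elements $g_{j,z}$ can be chosen so that the following hold for all $i < j$:
\begin{enumerate}
\item The $p^{j-i}$ sums that define $\Sigma_{ij}$ are distinct;
\item If $f:\Gamma \rightarrow [0,1]$ and $\bar f \leq \eta$, then the proportion of types $x$ with $P_{ij}f(x) > 2\eta$ is at most $2\ell\bar f/(p\eta^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the elements independently and uniformly. Two given sums in the definition of $\Sigma_{0J}$ coincide with probability $1/|\Gamma|$. Thus with probability at least $\frac34$ they are all distinct, which implies the first statement for all $i<j$.

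For $j \in [J]$ and a nontrivial character $\chi$ of $\Gamma$, Hoeffding's inequality shows that $|\frac1p\sum_z \chi(g_{j,z})| \leq \sqrt{2\ell/p}$ with probability at least $1 - 2e^{-\ell}$. As $J|\Gamma| = o(k)$, some choice satisfies the first statement and all of these inequalities. The characters form an orthogonal eigenbasis of $P_{ij}$, and each eigenvalue is a product of such averages. Hence the variance of $P_{ij}f$ is at most $2\ell/p$ times the variance of $f$, and the variance of $f$ is at most $\bar f$. Since $P_{ij}f$ has mean $\bar f \leq \eta$, the second statement follows from Chebyshev's inequality.
\end{proof}

We now define an auxiliary graph $H$, whose vertices we call \emph{nodes}. The nodes are divided into $J$ \emph{levels}, and each level is divided into $t$ \emph{rows}. The nodes are also divided into $s$ \emph{columns}, each of which meets every level. For each row of level $j$, each column, and each type, there are exactly $p^{J-j}$ nodes with that row, column, and type. Thus $|V(H)| \leq J|\Gamma|p^Jts \leq k^{1/10}ts$. The edges of $H$ are as follows:
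\begin{itemize}
\item Two nodes in the same level are adjacent if and only if they lie in different rows and in different columns;
\item Let $v$ be a node of type $x$ in level $i$, and let $v'$ be a node in a level $j > i$ whose type lies in $x + \Sigma_{ij}$. If $v$ and $v'$ lie in different columns, then we join them independently with probability $D/(p^{J-i}s)$.
\end{itemize}
We call an edge of the second kind an \emph{arc}, and we direct it from $v$ to $v'$. Every row and every column is an independent set. Conversely, an independent set within one level lies in a single row or in a single column.

For $X,Y \subseteq V(H)$, let $e(X,Y)$ be the number of arcs from $X$ to $Y$, and let $\mu(X,Y)$ be the sum of the probabilities of all possible arcs from $X$ to $Y$.

\begin{lemma}
\label{lem:H}
The arcs can be chosen so that the following hold:
\begin{enumerate}
\item[(H1)] Let $F$ and $F'$ be rows in levels $i < j$, and let $x \in \Gamma$. If $X$ contains at least a $\frac1\ell$ proportion of the nodes of $F$ with type $x$, and $Y$ contains at least a $\frac1\ell$ proportion of the nodes of $F'$ with type in $x + \Sigma_{ij}$, then $e(X,Y) > 0$;
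\item[(H2)] All $X,Y \subseteq V(H)$ satisfy $e(X,Y) \leq 2\mu(X,Y) + 4\ell(|X| + |Y|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two node sets described in (H1) both have size $n_i = p^{J-i}s$, and we may assume that $X$ and $Y$ are subsets of them. At least $n_i^2(\ell^{-2} - s^{-1}) \geq n_i^2/(2\ell^2)$ pairs in $X \times Y$ lie in different columns, so $\Pr(e(X,Y) = 0) \leq e^{-5n_i}$. There are at most $4^{n_i}$ choices for $(X,Y)$ and at most $k^3$ choices for $(F,F',x)$. Hence (H1) fails with probability at most $k^3e^{-s} = o(1)$.

By (\ref{eqn:tail2}), a given pair of nonempty sets violates (H2) with probability at most $k^{-4(|X|+|Y|)}$. As $|V(H)| \leq k^3$, the sum of these probabilities is $o(1)$.
\end{proof}

We fix such a graph $H$. To form the \emph{core}, we replace each node $v$ with a clique $K(v)$ of $b$ vertices, and we join two cliques completely whenever their nodes are adjacent. A core vertex inherits the level, row, column, and type of its node. The core has at most $k^3$ vertices.

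Let $r = \lfloor m/p^J \rfloor$. We call the $N = r|\Gamma|$ elements of $\Gamma \times [r]$ \emph{special colors}, and we note that $4\ell^7m \leq N \leq |\Gamma|m$. We define an $m$-assignment $L_0$. A core vertex of type $x$ in level $j$ receives the special colors $(y,z)$ for which $x \in y + \Sigma_{0j}$. There are $rp^j \leq m$ of these, and we fill the rest of the list with new colors. Each special color appears in the lists of the cliques of exactly $p^Js$ nodes in every row.

A set of core vertices is \emph{balanced} if it lies in one row and has at most
\[\kappa = \left\lceil \frac{4\ell^7m}{|\Gamma|} \right\rceil \leq \frac{5\ell^7m}{|\Gamma|}\]
vertices of each type. For each balanced set $Q$ of size $m$ and each set $A$ of $m$ special colors, we add a \emph{guard} $u$ with neighborhood $Q$ and list $L_0(u) = A$. We call the resulting graph $G$. A row contains at most $|\Gamma|p^Jm$ core vertices, so the number of guards is at most
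\begin{equation}
\label{eqn:guards}
Jt\,(e|\Gamma|p^J)^m(e|\Gamma|)^m \leq p^{6Jm} \leq k^{k/10}.
\end{equation}

\subsection{Few requests can be satisfied}
Give weight $1$ to each pair $(v,c)$ in which $v$ is a core vertex and $c \in L_0(v)$ is special, and give weight $0$ to all other pairs. The total weight is $Jtb \cdot Np^Js$, and $tb \geq k/25$. Therefore, the next lemma shows that no $L_0$-coloring obtains a $\frac{100}{Jk}$ proportion of the weight.

\begin{lemma}
\label{lem:few}
In every $L_0$-coloring of $G$, fewer than $4Np^Js$ core vertices receive special colors.
\end{lemma}
\begin{proof}
Suppose that some $L_0$-coloring violates the statement. For each special color $c$, let $I_c$ be the set of nodes whose cliques contain a vertex colored $c$. Then $I_c$ is independent in $H$, and $\sum_c |I_c| \geq 4Np^Js$. We call a level \emph{horizontal} for $c$ if its intersection with $I_c$ lies in one row. Otherwise, this intersection lies in one column, and we call the level \emph{vertical} for $c$.

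We first show that at most $2p^Js$ nodes of $I_c$ lie in levels that are horizontal for $c$. Write $c = (x_0,z)$, and define a random walk by $x_j = x_{j-1} + g_{j,z_j}$, where $z_1,\dots,z_J \in [p]$ are independent and uniform. If level $j$ is horizontal with row $F_j$, let $\xi_j$ be the proportion of the nodes of type $x_j$ in $F_j$ that belong to $I_c$. Otherwise, let $\xi_j = 0$. Since $x_j$ is uniform on $x_0 + \Sigma_{0j}$, the number of nodes in question is $p^Js\sum_j \E\,\xi_j$.

Condition on the walk up to the first index $i$ with $\xi_i \geq \frac1\ell$, if there is one. For $j > i$, the type $x_j$ is then uniform on $x_i + \Sigma_{ij}$, so by (H1) the conditional expectation of $\xi_j$ is less than $\frac1\ell$. The terms before $\xi_i$ are less than $\frac1\ell$, and $\xi_i \leq 1$. Hence $\sum_j \E\,\xi_j \leq 1 + J/\ell \leq 2$, as required.

It follows that at least $2Np^Js$ core vertices receive a special color for which their level is vertical. One of the $Jt$ rows, say in level $j$, contains a set $Q^*$ of such vertices with
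\[|Q^*| \geq \frac{2Np^Js}{Jt} \geq \frac{Np^J}{\ell^7}.\]
The vertices of $Q^*$ with a given color lie in one column and in distinct cliques, so at most $p^{J-j}$ of them have any given type. In level $j$, each special color is available to $p^j$ types, and each type has $rp^j$ special colors. Thus $Q^*$ has at most $p^J$ vertices of each color and at most $rp^J$ vertices of each type.

Let $Q \subseteq Q^*$ be a maximal balanced set whose vertices have distinct colors. Every vertex of $Q^*$ has a color that appears on $Q$ or a type that appears $\kappa$ times in $Q$. If $|Q| < m$, then
\[|Q^*| \leq mp^J + \frac{m}{\kappa}\,rp^J \leq \frac{Np^J}{4\ell^7} + \frac{Np^J}{4\ell^7},\]
a contradiction. Hence some balanced set of size $m$ receives $m$ distinct special colors. The guard associated with this set and these colors cannot be colored, which is again a contradiction.
\end{proof}

\subsection{Choosability}
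It remains to prove the following lemma. As in \cite{Alon92}, we allocate each color to a random independent set.

\begin{lemma}
\label{lem:choosable}
The graph $G$ is $k$-choosable.
\end{lemma}
\begin{proof}
Let $L$ be a $k$-assignment on $G$. For each node $v$, let $M(v)$ be the union of the lists on $K(v)$, so that $|M(v)| \leq bk$. A color $c$ is \emph{popular} in a row if $c \in M(v)$ for more than an $\eta$ proportion of the nodes $v$ in that row. Each row has at most $bk/\eta = 20\ell^5k$ popular colors.

Let $Y_c$ be the set of nodes $v$ such that $c \in M(v)$ and $c$ is not popular in the row of $v$. Let $f_{c,j}(x)$ be the proportion of the nodes of type $x$ in level $j$ that belong to $Y_c$. Then
\[\bar f_{c,j} \leq \eta \qquad \text{and} \qquad \sum_c \bar f_{c,j} \leq bk.\]
We say that $c$ is \emph{crowded} at a node of type $x$ in level $i$ if $P_{ij}f_{c,j}(x) > 2\eta$ for some $j > i$. A node, and each vertex of its clique, is \emph{exceptional} if at least $k/4$ colors are crowded at the node. This property depends only on the level and the type.

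\begin{claim}
\label{claim:exceptional}
Every guard has fewer than $k/4$ exceptional neighbors.
\end{claim}
\begin{proof}
Fix a level. By Lemma \ref{lem:cayley}, the average over all types of the number of crowded colors is at most $J \cdot 2\ell bk/(p\eta^2) \leq 40\ell^{11}k/p$. Hence at most $160\ell^{11}|\Gamma|/p$ types are exceptional in this level. A balanced set has at most $\kappa$ vertices of each type, so it has at most $800\ell^{18}m/p \leq 800k/\ell < k/4$ exceptional vertices.
\end{proof}

Let $X_c$ be the set of nodes at which $c$ is not crowded but which have more than $t/2$ outneighbors in $Y_c$. Let $Z$ be the set of nodes that belong to $X_c$ for at least $k/4$ colors $c$.

\begin{claim}
\label{claim:Z}
The arcs with both ends in $Z$ can be reoriented so that every outdegree is at most $t/2$.
\end{claim}
\begin{proof}
If $c$ is not crowded at a node $v$ of type $x$ in level $i$, then
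\[\mu(\{v\},Y_c) \leq Dt\sum_{j > i} P_{ij}f_{c,j}(x) \leq 2\eta DJt \leq t/8.\]
Thus (H2) gives $\frac t2|X_c| \leq \frac t4|X_c| + 4\ell(|X_c| + |Y_c|)$, and so $|X_c| \leq 32\ell|Y_c|/t$. Since $\sum_c |Y_c| \leq bk|V(H)|$, we obtain
\[|Z| \leq \frac{128\,\ell b\,|V(H)|}{t} \leq 128\,\ell b\,k^{1/10}s.\]
Every arc has probability at most $D/s$, so every $Z' \subseteq Z$ satisfies $\mu(Z',Z') \leq |Z'||Z|D/s \leq k^{1/5}|Z'|$. By (H2), $Z'$ spans at most $(2k^{1/5} + 8\ell)|Z'| \leq \frac t4|Z'|$ arcs. Hence the arcs within $Z$ form a graph of degeneracy at most $t/2$, and the claim follows.
\end{proof}

Now, independently for each color $c$, we choose an independent set $I_c$ of $H$ by applying at most one of the following rules.
\begin{enumerate}
\item[(R1)] With probability $s/t$, choose a column uniformly at random. Let $I_c$ consist of the nodes $v$ in this column such that $v$ is exceptional or $c$ is popular in the row of $v$.
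\item[(R2)] With probability $\frac13$, choose one row from each level, independently and uniformly. Let $B$ be the set of nodes of $Y_c$ in these rows, and let $I_c$ consist of the nodes of $B$ with no outneighbor in $B$.
\item[(R3)] With probability $\frac13$, proceed as in (R2), but use $Z$ in place of $Y_c$ and use the orientation from Claim \ref{claim:Z}.
\end{enumerate}
With the remaining probability, we let $I_c = \emptyset$.

Consider a node $v$ and a vertex $v' \in K(v)$. We claim that $\Pr(v \in I_c) \geq \frac{1}{6t}$ for at least $k/2$ colors $c \in L(v')$. If $v$ is exceptional, then (R1) gives probability $\frac1t$ for every color. Suppose that $v \in Z$. Under (R3), the row of $v$ is chosen with probability $\frac1t$. Given this event, each of the at most $t/2$ outneighbors of $v$ lies in $B$ with probability $\frac1t$, since arcs join different levels. Thus every color has probability at least $\frac13 \cdot \frac1t \cdot \frac12$. Finally, suppose that $v$ is not exceptional and not in $Z$. Then for at least $k/2$ colors $c \in L(v')$, $c$ is not crowded at $v$ and $v \notin X_c$. If such a color $c$ is popular in the row of $v$, then we use (R1). Otherwise, $v \in Y_c$ and $v$ has at most $t/2$ outneighbors in $Y_c$, so the computation for (R3) applies to (R2).

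We next show that with positive probability, the following three events all occur.
\begin{enumerate}
\item[(a)] For every node $v$ and every $v' \in K(v)$, at least $b$ colors $c \in L(v')$ satisfy $v \in I_c$.
\item[(b)] In every row, fewer than $k/4$ of the popular colors use (R1).
\item[(c)] For every guard $u$, fewer than $k/2$ colors of $L(u)$ use (R2) or (R3) and choose the row containing the neighbors of $u$.
\end{enumerate}
Each count in (a) has mean at least $\frac{k}{12t} \geq 2b$, so by (\ref{eqn:tail3}), (a) fails with probability at most $k^3e^{-b/4} \leq k^{-2}$. Each count in (b) has mean at most $20\ell^5ks/t \leq k/16$, so by (\ref{eqn:tail2}), (b) fails with probability at most $Jte^{-k/8}$. A given guard violates (c) with probability at most $2^kt^{-k/2} \leq k^{-k/3}$, so by (\ref{eqn:guards}), (c) fails with probability at most $k^{k/10 - k/3}$. All three bounds are $o(1)$, and we fix an outcome in which (a), (b), and (c) hold.

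By (a), we can color each clique $K(v)$ greedily from its lists, using only colors $c$ with $v \in I_c$. Since each $I_c$ is independent, this gives an $L$-coloring of the core.

Consider a guard $u$ whose neighbors lie in a row $F$, and let $c \in L(u)$ be a color used on one of these neighbors. Then that neighbor is exceptional, or $c$ is popular in $F$ and uses (R1), or $c$ chooses $F$ under (R2) or (R3). By Claim \ref{claim:exceptional}, (b), and (c), there are fewer than $\frac k4 + \frac k4 + \frac k2 = k$ such colors. Thus every guard has an available color. As the guards are pairwise nonadjacent, $G$ has an $L$-coloring.
\end{proof}

Lemmas \ref{lem:few} and \ref{lem:choosable} together give (\ref{eqn:goal}), and Theorem \ref{thm:sharp} follows.

\section{Conclusion}
Theorems \ref{thm:main} and \ref{thm:sharp} leave a factor of $\log\log k$ between the bounds on $\epsilon(k,m)$, and a factor of $\sqrt{\log\log k}$ between the bounds on the largest fractional list packing number of a $k$-choosable graph. The gap arises because the numbers of requested colors in consecutive levels of our construction differ by the polylogarithmic factor $p$, while the proof of Theorem \ref{thm:main} pays for every factor of $2$. We do not know which bound is closer to the truth. Our method also gives no lower bound on $\epsilon(k,m)$ for $m < 2k-1$.

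Finally, the distribution in Theorem \ref{thm:packing} may be supported on many colorings, so the theorem does not bound the list packing number itself. Theorem \ref{thm:sharp} shows that some power of $\log k$ is needed in any such bound, which suggests the following question.

\begin{question}
Does every $k$-choosable graph $G$ satisfy $\chi^\star_\ell(G) \leq k(\log k)^{O(1)}$ as $k \rightarrow \infty$?
\end{question}

\end{document}
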